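\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Admissibility by two substitutions]{The $\alpha$-Modulation Transform: Admissibility by Two Substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Speckbacher, Bayer, Dahlke and Balazs proved that a nonzero window is admissible for the $\alpha$-modulation transform if its Fourier transform is continuous and decays with an exponent $r>\max\{1,\alpha/(2-2\alpha)\}$. We give a proof that consists of one substitution for the lower frame bound and one for the upper frame bound. It yields explicit constants, does not use continuity, and works for all $r>1/2$, whatever the value of $\alpha\in[0,1)$. The second substitution also shortens the proofs of the two kernel estimates on which the coorbit theory of the transform rests.
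\end{abstract}

\maketitle

\noindent\textbf{Math Subject Classification:} 42C15, 42C40 (primary), 46E35 (secondary).

\section{Introduction}

Gabor systems analyze all frequencies of a signal with the same bandwidth, while the bandwidth of a wavelet is proportional to its frequency. The $\alpha$-modulation transform lies between the two: at frequency $\omega$ it uses the bandwidth $(1+|\omega|)^\alpha$, where $0\le\alpha<1$. Intermediate transforms of this kind were studied by Torr\'esani \cite{Tor}, Hogan and Lakey \cite{HL}, and Feichtinger and Fornasier \cite{FF}, among others. Since their atoms are not indexed by a group, no orthogonality relation is available. One has to prove that a given window is \emph{admissible}, that is, that it generates a continuous frame.

Dahlke, Fornasier, Rauhut, Steidl and Teschke \cite{DFRST} did this for band-limited windows. Speckbacher, Bayer, Dahlke and Balazs \cite[Theorem 3.1]{SBDB} extended the result to a class that contains compactly supported windows; see also the earlier preprint \cite{BBS}. Their main theorem states that $\psi\in L^2(\R)\setminus\{0\}$ is admissible if $\hat\psi$ is continuous and
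\begin{equation}\label{old}
|\hat\psi(\xi)|\le C(1+|\xi|)^{-r}\quad\text{for some}\quad r>\max\Big\{1,\frac{\alpha}{2(1-\alpha)}\Big\}.
\end{equation}
The frame operator is a Fourier multiplier, and the task is to bound its symbol from above and below. In \cite{SBDB} the symbol is shown to be continuous and positive, and its limit at infinity is computed. To find this limit, the authors take the argument of $\hat\psi$ as a new variable in the integral that defines the symbol. This map is not monotone and has a critical point, so the integral is cut into four pieces with separate asymptotics, one of which relies on a lemma from \cite{DFRST}. Both restrictions on $r$ in \eqref{old} arise from the critical point.

Our proof avoids this analysis. For the lower bound we use the same substitution, but we need only an \emph{upper} estimate of its derivative, so critical points do no harm. For the upper bound we use the increasing map $u(\omega)=\omega(1+|\omega|)^{-\alpha}$, which has no critical points and turns the majorant into a convolution integral. No splitting, limit or compactness argument remains, and \eqref{old} is relaxed to $r>1/2$.

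Frequency coordinates like $u$ are well known. The map $u$ is comparable to the inverse of the position function used for $\alpha$-coverings in \cite{FF,For}, and such maps are the starting point of the warped transforms in \cite{HWB,HV}. Those transforms have different atoms and are tight frames by construction. What we add is the comparison \eqref{key} between $u$ and the atoms of the $\alpha$-modulation transform, together with the global use of \eqref{zprime}. Compactly supported discrete frames for $\alpha$-modulation spaces were also constructed, by other methods, in \cite{Voi}.

Section \ref{sec:prel} fixes the setting and derives the symbol. Section \ref{sec:admis} contains the whole proof of the main theorem. In Section \ref{sec:coorbit} we use $u$ once more to prove the two remaining results of \cite{SBDB}, Theorems 5.1 and 5.9, under weaker hypotheses. Theorem numbers refer to the arXiv version of \cite{SBDB}.

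\section{Preliminaries}\label{sec:prel}

We write $\hat f(\xi)=\int_\R f(t)e^{-2\pi i\xi t}\,dt$. Fix $0\le\alpha<1$ and put
\[
\beta(\omega):=(1+|\omega|)^{-\alpha}.
\]
The atoms generated by a window $\psi\in L^2(\R)$ are
\[
\psi_{x,\omega}(t):=\beta(\omega)^{-1/2}e^{2\pi i\omega(t-x)}\,\psi\Big(\frac{t-x}{\beta(\omega)}\Big),\qquad (x,\omega)\in\R^2.
\]
They arise from the representation of the affine Weyl--Heisenberg group along the section $\sigma(x,\omega)=(x,\omega,\beta(\omega),0)$, but we only need the formula
\begin{equation}\label{atom}
\widehat{\psi_{x,\omega}}(\xi)=e^{-2\pi ix\xi}\,\beta(\omega)^{1/2}\,\hat\psi\big(\beta(\omega)(\xi-\omega)\big).
\end{equation}
The window is \textbf{admissible} if the weakly defined operator
\[
A_\sigma f:=\int_\R\int_\R\langle f,\psi_{x,\omega}\rangle\,\psi_{x,\omega}\,dx\,d\omega
\]
is bounded and boundedly invertible on $L^2(\R)$.

We recall the standard reduction to a scalar estimate \cite{DFRST,SB}. In this paper $\hat\psi$ is always a bounded Borel function. Let $f\in L^2(\R)$. By \eqref{atom}, the function $x\mapsto\langle f,\psi_{x,\omega}\rangle$ is the inverse Fourier transform of $\hat f\cdot\overline{\widehat{\psi_{0,\omega}}}\in L^1\cap L^2$. The theorems of Plancherel and Tonelli therefore give
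\[
\int_\R\int_\R|\langle f,\psi_{x,\omega}\rangle|^2\,dx\,d\omega=\int_\R m_\psi(\xi)\,|\hat f(\xi)|^2\,d\xi,
\]
with the \emph{symbol}
\begin{equation}\label{symbol}
m_\psi(\xi):=\int_\R\big|\hat\psi\big(\beta(\omega)(\xi-\omega)\big)\big|^2\beta(\omega)\,d\omega.
\end{equation}
If $m_\psi$ is bounded, polarization shows that $\widehat{A_\sigma f}=m_\psi\hat f$. Hence $\psi$ is admissible as soon as $m_\psi$ lies between two positive constants.

\section{Admissibility}\label{sec:admis}

The proof uses two properties of $\beta$:
\begin{align}
|\beta'(\omega)|&=\frac{\alpha\,\beta(\omega)}{1+|\omega|}\le\alpha\,\beta(\omega)^2\qquad(\omega\ne0),\label{b1}\\
|\beta(\xi)-\beta(\omega)|&\le\beta(\omega)\,\frac{|\xi-\omega|}{1+|\xi|}\qquad(\xi,\omega\in\R).\label{b2}
\end{align}
The first is immediate. The second is the inequality $|q^\alpha-1|\le|q-1|$ for $q=(1+|\omega|)/(1+|\xi|)$.

\begin{theorem}\label{main}
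Let $0\le\alpha<1$ and $r>1/2$. Suppose that $\psi\in L^2(\R)\setminus\{0\}$ satisfies $|\hat\psi(\xi)|\le C(1+|\xi|)^{-r}$ on $\R$. Then, for every $\xi\in\R$,
\[
0<\int_\R\frac{|\hat\psi(t)|^2}{1+\alpha|t|}\,dt\ \le\ m_\psi(\xi)\ \le\ \frac{4C^2}{(1-\alpha)(2r-1)}.
\]
In particular, $\psi$ is admissible.
\end{theorem}

\begin{proof}
Fix $\xi$ and set $z(\omega):=\beta(\omega)(\xi-\omega)$.

\emph{Lower bound.} The function $z$ is continuous and piecewise $C^1$, and $z(\omega)\to\mp\infty$ as $\omega\to\pm\infty$ because $\alpha<1$. By \eqref{b1},
\begin{equation}\label{zprime}
|z'(\omega)|\le\beta(\omega)+\alpha\,\beta(\omega)^2|\xi-\omega|=\beta(\omega)\big(1+\alpha|z(\omega)|\big).
\end{equation}
Hence the substitution rule\footnote{The rule $\int_{z(a)}^{z(b)}f(t)\,dt=\int_a^bf(z(\omega))z'(\omega)\,d\omega$ does not require $z$ to be monotone. For continuous $f$, which is the case considered in \cite{SBDB}, it is the fundamental theorem of calculus. It extends to all bounded Borel functions $f$ because both sides are stable under bounded pointwise limits.} gives, for every $R>0$,
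\[
\int_{z(R)}^{z(-R)}\frac{|\hat\psi(t)|^2}{1+\alpha|t|}\,dt
=-\int_{-R}^{R}\frac{|\hat\psi(z(\omega))|^2}{1+\alpha|z(\omega)|}\,z'(\omega)\,d\omega
\le m_\psi(\xi).
\]
Now let $R\to\infty$. The resulting integral is positive since $\psi\neq0$.

\emph{Upper bound.} Put $u(\omega):=\omega\beta(\omega)$. By \eqref{b1} and \eqref{b2}, respectively,
\begin{gather}
u'(\omega)=\beta(\omega)+\omega\beta'(\omega)\ge(1-\alpha)\beta(\omega),\label{uprime}\\
|u(\xi)-u(\omega)|=\big|z(\omega)+\xi\big(\beta(\xi)-\beta(\omega)\big)\big|\le2|z(\omega)|.\label{key}
\end{gather}
The substitution $t=u(\omega)-u(\xi)$ is therefore increasing, and
\begin{align*}
m_\psi(\xi)&\le\frac{C^2}{1-\alpha}\int_\R\Big(1+\frac{|u(\omega)-u(\xi)|}{2}\Big)^{-2r}u'(\omega)\,d\omega\\
&=\frac{C^2}{1-\alpha}\int_\R\Big(1+\frac{|t|}{2}\Big)^{-2r}dt=\frac{4C^2}{(1-\alpha)(2r-1)}.\qedhere
\end{align*}
\end{proof}

\begin{remark}
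Theorem \ref{main} contains \cite[Theorem 3.1]{SBDB}, since \eqref{old} implies $r>1/2$. Every nonzero compactly supported function of bounded variation satisfies our hypothesis with $r=1$. Thus the indicator function of an interval and the Haar wavelet are admissible for all $\alpha\in[0,1)$. Neither satisfies \eqref{old}, which forces $\psi$ to be continuous.
\end{remark}

\begin{remark}
Together, \eqref{uprime} and \eqref{key} show that the mean of $\beta$ between $\omega$ and $\xi$ is at most $2\beta(\omega)/(1-\alpha)$. This is a form of the classical fact that $\beta$ is a Muckenhoupt $A_1$ weight.
\end{remark}

\section{Coorbit estimates for the \texorpdfstring{$\alpha$}{alpha}-transform}\label{sec:coorbit}

Generalized coorbit theory \cite{DFRST,FR,HWB} produces Banach frames and atomic decompositions from an admissible window, provided that certain kernels are integrable and their oscillation is small. We now prove the two estimates by which these conditions are verified in \cite{SBDB}. The outline is taken from that paper: bound the derivatives of the symbol, integrate by parts twice, and view the oscillation as a kernel with a small second window. The coordinate $u$ replaces its auxiliary lemmata and leads to one pointwise bound that serves both purposes.

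\subsection{Integrability of the kernels}

Fix $s\ge0$ and put
\[
w_s(\omega,\omega^*):=\max\Big\{\frac{1+|\omega|}{1+|\omega^*|},\frac{1+|\omega^*|}{1+|\omega|}\Big\}^{s},\qquad \nu:=\frac{\alpha}{1-\alpha},
\]
\[
r_0:=1+\frac{5\nu}{2}+\frac{s}{1-\alpha}=\frac{2+2s+3\alpha}{2(1-\alpha)}.
\]
We write
\[
\|\varphi\|_{k,r}:=\max_{0\le l\le k}\ \sup_{\xi\in\R}\,(1+|\xi|)^r|\hat\varphi^{(l)}(\xi)|
\]
if $\hat\varphi\in C^k(\R)$, and $\|\varphi\|_{k,r}:=\infty$ otherwise. With $A_\sigma$ the frame operator of $\psi$, the kernels in question are
\[
K^\kappa_{\psi,\varphi}(x,\omega,x^*,\omega^*):=\langle\psi_{x,\omega},A_\sigma^{-\kappa}\varphi_{x^*,\omega^*}\rangle,\qquad\kappa=0,1,2.
\]
For a kernel $K$ on $\R^2\times\R^2$, let $\|K\|_{w_s}$ be the larger of the two numbers
\[
\sup_{x^*,\omega^*}\int_\R\int_\R|K|\,w_s\,dx\,d\omega,\qquad\sup_{x,\omega}\int_\R\int_\R|K|\,w_s\,dx^*d\omega^*.
\]
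Constants implied by $\lesssim$ may depend on $\alpha$, $\psi$ and the exponents, but not on $\varphi$ or on the points involved.

\begin{theorem}\label{kernel}
Let $r>r_0$, and let $\psi\neq0$ and $\varphi$ be windows with $\|\psi\|_{2,r}<\infty$ and $\|\varphi\|_{2,r}<\infty$. Then $\|K^\kappa_{\psi,\varphi}\|_{w_s}\lesssim\|\varphi\|_{2,r}$ for $\kappa=0,1,2$.
\end{theorem}

This contains \cite[Theorem 5.1]{SBDB}, where $r$ has to exceed
\[
r_1:=\frac{2+2s+7\alpha-4\alpha^2}{2(1-\alpha)^2}\ \ge\ \frac{r_0}{1-\alpha}.
\]
For the proof we measure the separation of two frequencies by
\[
d(\xi,\omega):=1+|u(\xi)-u(\omega)|.
\]
By \eqref{key},
\begin{equation}\label{dz}
d(\xi,\omega)\le2\big(1+\beta(\omega)|\xi-\omega|\big).
\end{equation}

\begin{lemma}\label{dlemma}
Let $\omega,\omega^*\in\R$ and $P(\xi):=d(\xi,\omega)\,d(\xi,\omega^*)$. Then $d(\omega,\omega^*)\le P(\xi)$ for all $\xi$, and the following hold.
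\begin{enumerate}[label={\upshape(\roman*)}]
\item $w_s(\xi,\omega)\lesssim d(\xi,\omega)^{s/(1-\alpha)}$ and $\beta(\xi)\lesssim\beta(\omega)\,d(\xi,\omega)^\nu$.
\item For $p>1$,
\[
\int_\R d(\xi,\omega)^{-p}\beta(\xi)\,d\xi\lesssim1,\qquad
\int_\R P(\xi)^{-p}\beta(\xi)\,d\xi\lesssim d(\omega,\omega^*)^{-p}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is the triangle inequality. Next,
\[
(1+|\omega|)^{1-\alpha}\le1+|u(\omega)|\le2(1+|\omega|)^{1-\alpha},
\]
and hence
\[
\Big(\frac{1+|\omega|}{1+|\xi|}\Big)^{1-\alpha}\le2\,\frac{1+|u(\omega)|}{1+|u(\xi)|}\le2\,d(\xi,\omega).
\]
As $d$ is symmetric, this proves (i). The first bound in (ii) follows from \eqref{uprime} by the substitution $t=u(\xi)-u(\omega)$. It implies the second, because at each $\xi$ one of the two factors of $P(\xi)$ is at least $d(\omega,\omega^*)/2$.
\end{proof}

\begin{lemma}\label{pointwise}
Under the assumptions of Theorem \ref{kernel}, we have $|K^\kappa_{\psi,\varphi}|\lesssim\|\varphi\|_{2,r}\,E_r$ pointwise, where
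\[
E_r(x,\omega,x^*,\omega^*):=\frac{d(\omega,\omega^*)^{-r+5\nu/2}}{1+4\pi^2(x-x^*)^2/b^2},\qquad b:=\min\{\beta(\omega),\beta(\omega^*)\}.
\]
\end{lemma}

\begin{proof}
Throughout, $l\in\{0,1,2\}$. By \eqref{dz}, the $l$-th $\xi$-derivative of the integrand in \eqref{symbol} is $\lesssim d(\xi,\omega)^{-2r}\beta(\omega)^{l+1}$. For $\xi$ in a bounded set this is dominated by a multiple of the integrable function $d(0,\omega)^{-2r}\beta(\omega)$. So $m_\psi\in C^2(\R)$, and Lemma \ref{dlemma} gives
\[
|m_\psi^{(l)}(\xi)|\lesssim\beta(\xi)^l\int_\R d(\xi,\omega)^{-2r+l\nu}\beta(\omega)\,d\omega\lesssim\beta(\xi)^l,
\]
as $2r-2\nu>1$. Since $m_\psi$ is bounded below by Theorem \ref{main}, we also have $|(m_\psi^{-\kappa})^{(l)}(\xi)|\lesssim\beta(\xi)^l$.

By \eqref{atom}, $K^\kappa_{\psi,\varphi}(x,\omega,x^*,\omega^*)=\hat G(x-x^*)$ with
\[
G(\xi):=\sqrt{\beta(\omega)\beta(\omega^*)}\;\hat\psi\big(\beta(\omega)(\xi-\omega)\big)\,\overline{\hat\varphi\big(\beta(\omega^*)(\xi-\omega^*)\big)}\;m_\psi(\xi)^{-\kappa}.
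\]
In the Leibniz rule, each derivative contributes one of the factors $\beta(\omega)$, $\beta(\omega^*)$, $\beta(\xi)$. By Lemma \ref{dlemma}, each of these is $\lesssim b\,P(\xi)^\nu$, while $\sqrt{\beta(\omega)\beta(\omega^*)}\lesssim\beta(\xi)P(\xi)^{\nu/2}$. Using \eqref{dz} for the two windows, we obtain
\[
|G^{(l)}(\xi)|\lesssim\|\varphi\|_{2,r}\,b^l\,\beta(\xi)\,P(\xi)^{-r+5\nu/2}.
\]
Since $r-5\nu/2>1$, two integrations by parts and Lemma \ref{dlemma}(ii) yield
\[
\big(1+4\pi^2t^2/b^2\big)|\hat G(t)|\le\|G\|_{L^1}+b^{-2}\|G''\|_{L^1}\lesssim\|\varphi\|_{2,r}\,d(\omega,\omega^*)^{-r+5\nu/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
We have $\int_\R(1+4\pi^2x^2/b^2)^{-1}dx=b/2\le\beta(\omega)$. By Lemma \ref{dlemma},
\[
\int_\R\int_\R E_r\,w_s\,dx\,d\omega\lesssim\int_\R d(\omega,\omega^*)^{-1-(r-r_0)}\beta(\omega)\,d\omega\lesssim1.
\]
As $E_r$ and $w_s$ are symmetric, this shows that
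\begin{equation}\label{E}
\|E_r\|_{w_s}<\infty\qquad\text{for all }r>r_0.
\end{equation}
The theorem now follows from Lemma \ref{pointwise}.
\end{proof}

\subsection{The oscillation kernel}

Fix $c>0$; implied constants may now depend on $c$, but not on $\varepsilon$. The covering used in \cite{SBDB} consists of the rectangles
\[
U^\varepsilon_{j,k}:=\varepsilon\beta(\omega_j)\,(k-1,k+1)\times\Big(\omega_j-\frac{2c\varepsilon}{\beta(\omega_j)},\ \omega_j+\frac{2c\varepsilon}{\beta(\omega_j)}\Big),\qquad j,k\in\Z,
\]
where $\omega_j:=\operatorname{sgn}(j)\big((1+(1-\alpha)\varepsilon|j|)^{1/(1-\alpha)}-1\big)$. Let $Q_{x^*,\omega^*}$ be the union of those rectangles that contain $(x^*,\omega^*)$, and let $\mathcal R:=K^1_{\psi,\psi}$. The oscillation kernel, with a phase factor as introduced in \cite{HWB}, is
\[
\osc_\varepsilon(x,\omega,x^*,\omega^*):=\sup_{(y,\eta)\in Q_{x^*,\omega^*}}\big|\mathcal R(x,\omega,x^*,\omega^*)-\Gamma\,\mathcal R(x,\omega,y,\eta)\big|.
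\]
We choose $\Gamma=\Gamma(x^*,\omega^*,y,\eta):=e^{2\pi i\omega^*(x^*-y)}$.

\begin{theorem}\label{oscillation}
Let $r>r_0+1$, $\psi\ne0$ and $\|\psi\|_{3,r}<\infty$. Then $\|\osc_\varepsilon\|_{w_s}\lesssim\varepsilon$ for all sufficiently small $\varepsilon>0$.
\end{theorem}

This contains \cite[Theorem 5.9]{SBDB}, which states that $\|\osc_\varepsilon\|_{w_s}\to0$ as $\varepsilon\to0$ if $r>r_1+1$.

\begin{proof}
Let $(x^*,\omega^*)$ and $(y,\eta)$ lie in the same rectangle $U^\varepsilon_{j,k}$, and put
\[
\mu:=\frac{y-x^*}{\beta(\omega^*)},\qquad\lambda:=\beta(\omega^*)(\eta-\omega^*),\qquad\theta:=\frac{\beta(\eta)}{\beta(\omega^*)}.
\]
By \eqref{b2} with $\xi=\omega_j$, the ratios $\beta(\omega_j)/\beta(\omega^*)$ and $\beta(\omega_j)/\beta(\eta)$ differ from $1$ by at most $2c\varepsilon$. The side lengths of the rectangle thus give
\begin{equation}\label{small}
|\mu|+|\lambda|+|\theta-1|\lesssim\varepsilon
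\end{equation}
for small $\varepsilon$. Define a window $\phi$ by
\[
\hat\phi(t):=F(t;\mu,\lambda,\theta):=\theta^{1/2}e^{-2\pi i\mu t}\,\hat\psi\big(\theta(t-\lambda)\big).
\]
Formula \eqref{atom} shows that $\psi_{y,\eta}=\Gamma\,\phi_{x^*,\omega^*}$. Consequently,
\begin{equation}\label{diff}
\mathcal R(x,\omega,x^*,\omega^*)-\Gamma\,\mathcal R(x,\omega,y,\eta)=K^1_{\psi,\psi-\phi}(x,\omega,x^*,\omega^*).
\end{equation}

On the box $|\mu|,|\lambda|,|\theta-1|\le1/2$ we have $1+|\theta(t-\lambda)|\ge(1+|t|)/2$. For $l\le2$, differentiating $\partial_t^lF$ once in $\mu$, $\lambda$ or $\theta$ produces derivatives of $\hat\psi$ of order at most three, with coefficients $\lesssim1+|t|$. The result is therefore $\lesssim(1+|t|)^{1-r}$ on this box. Since $F(\,\cdot\,;0,0,1)=\hat\psi$, the mean value inequality and \eqref{small} give
\[
\|\psi-\phi\|_{2,r-1}\lesssim\varepsilon.
\]
Now apply Lemma \ref{pointwise} to \eqref{diff}, with $r-1$ in place of $r$. The bound is uniform in $(y,\eta)\in Q_{x^*,\omega^*}$, so $\osc_\varepsilon\lesssim\varepsilon E_{r-1}$ pointwise. As $r-1>r_0$, the claim follows from \eqref{E}.
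\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS}
P.~Balazs, D.~Bayer, and M.~Speckbacher.
Admissibility for $\alpha$-modulation spaces.
arXiv:1408.4971, 2014.

\bibitem{DFRST}
S.~Dahlke, M.~Fornasier, H.~Rauhut, G.~Steidl, and G.~Teschke.
Generalized coorbit theory, Banach frames, and the relation to $\alpha$-modulation spaces.
\emph{Proc. London Math. Soc.}, 96:464--506, 2008.

\bibitem{FF}
H.~G. Feichtinger and M.~Fornasier.
Flexible Gabor-wavelet atomic decompositions for $L^2$-Sobolev spaces.
\emph{Ann. Mat. Pura Appl.}, 185:105--131, 2006.

\bibitem{For}
M.~Fornasier.
Banach frames for $\alpha$-modulation spaces.
\emph{Appl. Comput. Harmon. Anal.}, 22:157--175, 2007.

\bibitem{FR}
M.~Fornasier and H.~Rauhut.
Continuous frames, function spaces, and the discretization problem.
\emph{J. Fourier Anal. Appl.}, 11:245--287, 2005.

\bibitem{HL}
J.~A. Hogan and J.~D. Lakey.
Extensions of the Heisenberg group by dilations and frames.
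\emph{Appl. Comput. Harmon. Anal.}, 2:174--199, 1995.

\bibitem{HV}
N.~Holighaus and F.~Voigtlaender.
Smoothness spaces for warped time-frequency representations -- Decomposition spaces and embedding relations.
arXiv:2407.16595, 2024.

\bibitem{HWB}
N.~Holighaus, C.~Wiesmeyr, and P.~Balazs.
Continuous warped time-frequency representations -- Coorbit spaces and discretization.
arXiv:1503.05439, 2015.

\bibitem{SB}
M.~Speckbacher and P.~Balazs.
Reproducing pairs and the continuous nonstationary Gabor transform on LCA groups.
arXiv:1505.07344, 2015.

\bibitem{SBDB}
M.~Speckbacher, D.~Bayer, S.~Dahlke, and P.~Balazs.
The $\alpha$-modulation transform: Admissibility, coorbit theory and frames of compactly supported functions.
\emph{Monatsh. Math.}, 184:133--169, 2017. arXiv:1603.00324.

\bibitem{Tor}
B.~Torr\'esani.
Wavelets associated with representations of the affine Weyl--Heisenberg group.
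\emph{J. Math. Phys.}, 32:1273--1279, 1991.

\bibitem{Voi}
F.~Voigtlaender.
Structured, compactly supported Banach frame decompositions of decomposition spaces.
arXiv:1612.08772, 2016.

\end{thebibliography}

\end{document}
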